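# Every Montgomery band function has exactly one critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all integers $k,j\ge1$, the $j$-th eigenvalue of $-d^2/dt^2+(t^{k+1}/(k+1)-\alpha)^2$ has exactly one critical point in $\alpha$, a nondegenerate minimum. The case $k=1$ is a conjecture of Helffer and Léautaud. We prove the same for every axisymmetric band of Yafaev's magnetic Hamiltonian with a field of unit strength. This answers a question of Yafaev for that field and proves a conjecture of Popoff. The proofs combine Segura's idea of trapping a Riccati solution by a monotone nullcline with a second-variation identity that holds for excited states.

## 1. Introduction

### 1.1 Montgomery operators

For an integer $k\ge1$ and $\alpha\in\mathbb R$, let $\lambda^{(k)}_1(\alpha)<\lambda^{(k)}_2(\alpha)<\cdots$ be the eigenvalues of
$$
-\frac{d^2}{dt^2}+\Big(\frac{t^{k+1}}{k+1}-\alpha\Big)^2\qquad\text{in }L^2(\mathbb R).
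$$
They are the band functions of a planar magnetic field vanishing to order $k$ on a line. The case $k=1$ was studied by Montgomery [M]. It also governs the sub-Laplacian of the Engel group (see [HL]).

The best previous results are the following.

* **First band.** The function $\lambda_1^{(k)}$ attains its global minimum at a single point, and that minimum is nondegenerate. This is due to Pan–Kwek [PK] and Helffer [H] for $k=1$, to Helffer–Persson [HP] for odd $k$ and large even $k$, and to Fournais–Persson Sundqvist [FP] for all even $k$.
* **Higher bands, $k=1$.** Helffer and Léautaud [HL] proved that $\lambda_j^{(1)}$ has a unique critical point, a nondegenerate minimum, for $j=1$ and for all sufficiently large $j$, with no explicit threshold. They gave a numerically assisted proof for $j=2$. They conjectured the statement for every $j$ [HL, Conjecture 1.6].

We prove this conjecture and its analogue for every $k$.

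**Theorem 1.** *For all integers $k,j\ge1$, the function $\lambda_j^{(k)}$ has exactly one critical point. It is the global minimum, and the second derivative there is positive. The critical point is positive for odd $k$ and is $0$ for even $k$.*

Theorem 1 follows from a result for general magnetic fields $B$.

**Theorem 2.** *Let $A'=B$, where $B$ and $B'$ are polynomially bounded at infinity. Consider $-d^2/dt^2+(A(t)-\alpha)^2$ in $L^2(I)$ in either of the following cases.*

* **(a)** *$I=\mathbb R$, and $B\in C^2(\mathbb R)$ is nonnegative, convex, and tends to $+\infty$ as $|t|\to\infty$.*
* **(b)** *$I=(0,\infty)$ with the Dirichlet or Neumann condition at $0$, and $B\in C[0,\infty)\cap C^2(0,\infty)$ satisfies $B(0)\ge0$, $B'>0$ and $(t^2B')'\ge0$.*

*Then every eigenvalue has positive second derivative in $\alpha$ at each of its critical points. In particular, it has at most one critical point.*

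Case (b) includes $B(t)=t^k$ for every real $k>0$.

### 1.2 Yafaev's axisymmetric operator

Let $\zeta_1(\alpha)<\zeta_2(\alpha)<\cdots$ be the eigenvalues of $-\Delta+(|y|-\alpha)^2$ on radial functions in $\mathbb R^2$, that is, of
$$
-\frac{d^2}{dt^2}-\frac1t\frac d{dt}+(t-\alpha)^2\qquad\text{in }L^2((0,\infty),t\,dt).
$$
They are the bands of zero angular momentum for the magnetic potential $(0,0,|y|)$ on $\mathbb R^2_y\times\mathbb R$.

Yafaev [Y, Propositions 3.6 and 4.7] proved that $\zeta_n(\alpha)$ tends to $2n-1$ from below as $\alpha\to+\infty$. Since $\zeta_n(\alpha)\ge\alpha^2$ for $\alpha\le0$, each $\zeta_n$ attains its infimum. He left open how many minima these functions have [Y, Section 4]. Popoff [P] obtained two-term asymptotics for $\zeta_n$ and bounds on $\min\zeta_1$. He conjectured that the minimum of $\zeta_1$ is unique and nondegenerate.

**Theorem 3.** *For every $n\ge1$, the function $\zeta_n$ has exactly one critical point. It is the global minimum, and the second derivative there is positive.*

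### 1.3 The method

Segura [S] observes that a solution of a Riccati equation, started on the appropriate side of a monotone nullcline (a "characteristic root"), cannot cross it. The solution is then bounded by the nullcline and is itself monotone.

We apply this idea to $r=u'/u$, where $u$ is an eigenfunction, and to the ratio $h=-\partial_\alpha r/\partial_t r$. At a critical point of the eigenvalue, $h$ is trapped below its nullcline $1/B$, and $r$ decreases strictly between its poles. The level sets of $r$, including the zeros of $u$, therefore move smoothly with $\alpha$, with velocity $h$. Computing the second variation along these level sets gives a formula with no singularity at the zeros of $u$. This allows all bands to be treated at once, without the spectral gap estimates or semiclassical limits of earlier work.

The energy function $E$ used below is a classical tool for first derivatives of eigenvalues (see [DH], [MP]). The form of our second-variation identity resembles the formula of Ball, Barthe and Naor [BBN] for marginal densities.

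## 2. A second-variation identity

Primes denote derivatives in $t$, and dots denote derivatives in $\alpha$. Each problem above can be written as
$$
-u''+V(t,\alpha)u=\lambda(\alpha)u,\qquad \int_Iu^2\,dt=1,
$$
with $u$ real. For Theorem 3 this requires multiplying the eigenfunction by $\sqrt t$.

We use the following standard facts. The eigenvalues are simple, and $\lambda$ and $u$ depend analytically on $\alpha$. Put $v=\dot u$. Since $V\to+\infty$ with at most polynomial growth, Agmon estimates show that $u,u',v,v'$ decay faster than any power at the infinite ends of $I$. The Feynman–Hellmann formula and its derivative read
$$
\dot\lambda=\int_IV_\alpha u^2\,dt,\qquad
\ddot\lambda=\int_I\big(V_{\alpha\alpha}u^2+2V_\alpha uv\big)\,dt. \tag{1}
$$

**From now on, $\alpha$ is a critical point: $\dot\lambda(\alpha)=0$.** Then $v''=(V-\lambda)v+V_\alpha u$. Define
$$
E=u'^2+(\lambda-V)u^2,\qquad W=uv'-u'v,\qquad C=u'v'+(\lambda-V)uv .
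$$
Direct computation gives
$$
E'=-V_tu^2,\qquad W'=V_\alpha u^2,\qquad C'=V_\alpha uu'-V_tuv,\qquad Ev+Wu'=Cu. \tag{2}
$$
The function $r=u'/u$ solves the Riccati equation $r'=V-\lambda-r^2$. It satisfies $r'=-E/u^2$ and $\dot r=W/u^2$.

**Lemma 4.** *Suppose $E>0$ on $I$. Put*
$$
h=\frac WE,\qquad Z=-2hC+(2hV_\alpha+h^2V_t)u^2 .
$$
*Then*
$$
V_{\alpha\alpha}u^2+2V_\alpha uv+Z'
=\big(V_{\alpha\alpha}+2hV_{t\alpha}+h^2V_{tt}\big)u^2+2Eh'^2. \tag{3}
$$

*Proof.* Put $D=V_\alpha+hV_t$. By (2),
$$
Eh'=Du^2,\qquad v+hu'=Cu/E. \tag{4}
$$
Differentiating $Z$ and using the formula for $C'$, we find
$$
2V_\alpha uv+Z'=2Du(v+hu')-2h'C+2h'Du^2+\big(2hV_{t\alpha}+h^2V_{tt}\big)u^2 .
$$
By (4), the first two terms on the right cancel, and the third equals $2Eh'^2$. ∎

Finally, a smooth function on $\mathbb R$ whose critical points are all nondegenerate minima has at most one critical point. Indeed, between two such minima there would be a local maximum. So in each case it suffices to prove $\ddot\lambda>0$.

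## 3. Proofs of Theorems 1 and 2

Put $x=A(t)-\alpha$, so that $V=x^2$. By (2),
$$
W'=-2xu^2,\qquad E'=BW'. \tag{5}
$$

### Step 1. Trapping

The function $W$ vanishes at both ends of $I$. At $t=0$ in case (b), this holds because $u$ and $v$ satisfy the same boundary condition.

The function $x$ is nondecreasing and not identically zero. Since $\int xu^2=0$ by (1), it takes both signs. By (5), $W$ first increases and then decreases. Hence $W>0$ on $I$.

Set
$$
K=E-BW.
$$
Then $K'=-B'W$, and $K\to0$ at the infinite ends of $I$.

* In case (b), $K(t)=\int_t^\infty B'W>0$. Also $E(0)=K(0)>0$, because $K$ is decreasing.
* In case (a), let $t_0$ be a minimum point of $B$. For $t\ge t_0$ we have $K(t)=\int_t^\infty B'W>0$. For $t\le t_0$ we have $K(t)=\int_{-\infty}^t(-B')W>0$.

In both cases $E=K+BW>0$, so Lemma 4 applies, and
$$
h>0,\qquad 1-Bh=K/E>0\qquad\text{on }I. \tag{6}
$$
Equation (4) now reads $Eh'=2xu^2(Bh-1)$. Thus (6) says that $h$ stays below its nullcline $1/B$. This is Segura's trapping, obtained here in integrated form. In particular, $h$ is bounded at infinity.

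We have $V_{\alpha\alpha}=2$, $V_{t\alpha}=-2B$ and $V_{tt}=2B^2+2xB'$. So (3) becomes
$$
V_{\alpha\alpha}u^2+2V_\alpha uv+Z'=2(1-Bh)^2u^2+2Eh'^2+2xB'h^2u^2. \tag{7}
$$
On the right, only the last term can be negative.

### Step 2. The indefinite term

Define
$$
\Psi(t)=\int_0^{W(t)}\frac{w^2\,dw}{(K(t)+B(t)w)^2},\qquad
\Omega(t)=\int_0^{W(t)}\frac{w^2\,(W(t)-w)\,dw}{(K(t)+B(t)w)^3}.
$$
The denominators are positive by Step 1, so $\Omega\ge0$. The function $w\mapsto w/(K+Bw)$ is increasing and equals $h$ at $w=W$. Therefore
$$
0\le\Psi\le Wh^2. \tag{8}
$$
Since $\partial_t(K+Bw)=-B'(W-w)$, we have $\Psi'=h^2W'+2B'\Omega$. Together with (5), this gives
$$
2xB'h^2u^2=B''\Psi+2B'^2\Omega-(B'\Psi)'.
$$
Substituting in (7) and dropping $2B'^2\Omega\ge0$, we obtain
$$
V_{\alpha\alpha}u^2+2V_\alpha uv+(Z+B'\Psi)'\ \ge\ 2(1-Bh)^2u^2+2Eh'^2+B''\Psi. \tag{9}
$$
Both $Z$ and $B'\Psi$ tend to $0$ at the infinite ends of $I$. This follows from (8), the boundedness of $h$, and the decay of $u,u',v,v'$.

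### Step 3. Conclusion

In case (a), $B''\ge0$. Integrating (9) and using (1) and (6) gives
$$
\ddot\lambda\ \ge\ 2\int_I(1-Bh)^2u^2\,dt\ >\ 0. \tag{10}
$$

In case (b), $B''\ge-2B'/t$. By (8),
$$
B''\Psi\ge-2B'Wh^2/t=2K'h^2/t .
$$
Since $E\ge K$, it follows that
$$
2Eh'^2+B''\Psi\ \ge\ 2Kh'^2+\frac{2K'h^2}t
=2K\Big(h'-\frac ht\Big)^2+\Big(\frac{2Kh^2}t\Big)'.
$$
Hence (9) yields
$$
V_{\alpha\alpha}u^2+2V_\alpha uv+\Big(Z+B'\Psi-\frac{2Kh^2}t\Big)'\ \ge\ 2(1-Bh)^2u^2 .
$$
As $t\to0$ we have $W=O(t)$. Since $E(0)>0$, also $h=O(t)$. The function $t^2B'$ is positive and nondecreasing, so it is bounded near $0$. Thus $Z$, $B'\Psi$ and $Kh^2/t$ are all $O(t)$. They also vanish at infinity. Integration gives (10) again, and Theorem 2 is proved. ∎

### Proof of Theorem 1

By [HP, Lemma 2.1], $\lambda_1^{(k)}(\alpha)\to\infty$ as $|\alpha|\to\infty$. Hence every $\lambda_j^{(k)}$ attains its infimum.

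For even $k$, apply Theorem 2(a) with $B=t^k$. The reflection $t\mapsto-t$ shows that $\lambda_j^{(k)}$ is even in $\alpha$, so its unique critical point is $0$.

For odd $k$, the potential is even in $t$. Hence $\lambda^{(k)}_{2n-1}$ and $\lambda^{(k)}_{2n}$ are the $n$-th Neumann and Dirichlet eigenvalues on $(0,\infty)$, respectively. Apply Theorem 2(b) with $B=t^k$. At the critical point, (1) gives $\alpha=\int_I Au^2>0$. ∎

## 4. Proof of Theorem 3

A global minimum exists by the results of Yafaev quoted in Section 1.2. Let $\alpha$ be any critical point of $\lambda=\zeta_n$. We must show that $\ddot\lambda>0$.

Put $x=t-\alpha$ and $P=\lambda-x^2$. The normalized eigenfunction $f$ satisfies
$$
(tf')'=-tPf,\qquad\int_0^\infty f^2\,t\,dt=1 .
$$
It is a multiple of the regular Frobenius solution at $0$ (see [P, Section 2]). So $f$ and $\dot f$ are smooth up to $t=0$, we have $f'(0)=0$, and we may assume $f(0)>0$. By (1), $\int xf^2t\,dt=0$, and so $\alpha>0$.

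### Step 1. Trapping and the second variation

Apply Section 2 with $u=\sqrt t\,f$ and $V=x^2-1/(4t^2)$. Then
$$
W=-2\int_0^t(s-\alpha)sf^2\,ds=2\int_t^\infty(s-\alpha)sf^2\,ds>0
$$
and
$$
E=t(f'^2+Pf^2)+ff'+\frac{f^2}{2t}. \tag{11}
$$
Put $K=E-W$. By (2), $K'=-f^2/(2t^2)$. Therefore
$$
K=\int_t^\infty\frac{f^2}{2s^2}\,ds>0,\qquad E>0,\qquad 0<h<1 .
$$
By (11), $K-f^2/(2t)\to0$ as $t\to0$. Integrating from $0$ gives two more formulas:
$$
K=\frac{f^2}{2t}-\int_0^t\frac{ff'}s\,ds=\frac{f(0)^2}{2t}+\int_0^t\frac{f(0)^2-f^2}{2s^2}\,ds. \tag{12}
$$

Put $z=W/K=h/(1-h)$. Since $W'=4xt^3K'$,
$$
tz'=\eta\,(z-4xt^3),\qquad\text{where }\eta=-\frac{tK'}K=\frac{f^2}{2tK}\ge0. \tag{13}
$$
The ratio $z$ is trapped above its nullcline:
$$
z>4xt^3\qquad\text{for all }t>0. \tag{14}
$$
This is clear for $t\le\alpha$. For $t>\alpha$ the nullcline is increasing, so
$$
W(t)=\int_t^\infty4(s-\alpha)s^3\,(-K'(s))\,ds>4xt^3K(t).
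$$
By (13) and (14), **$z$ and $h$ are nondecreasing.**

Near $0$ we have $h=O(t^3)$ and $C=O(1/t)$, so $Z\to0$. Also $Z\to0$ at infinity. Since $V_{tt}=2-3/(2t^4)$, formulas (1) and (3) give
$$
\frac{\ddot\lambda}2=\int_0^\infty Q\,dt,\qquad
Q=\frac{Kh'^2}{1-h}+tf^2(1-h)^2+\frac{3K'h^2}{2t}. \tag{15}
$$
The last term of $Q$ is nonpositive. The remaining steps control it.

### Step 2. The inequalities $\lambda<\alpha^2$ and $\alpha^4>4/3$

Suppose that $\lambda\ge\alpha^2$, that is, $P(0)\ge0$. Let $\tau$ be the solution of $P=xt$ in $(\alpha,\alpha+\sqrt\lambda)$. On $(0,\tau]$ we have $P>0$ and $P\ge xt$.

Sonin's function $S=f^2+f'^2/P$ satisfies
$$
S(0+)=f(0)^2,\qquad S'=-\frac{2f'^2(P-xt)}{tP^2}\le0\quad\text{on }(0,\tau].
$$
Thus $f^2\le S\le f(0)^2$ on $(0,\tau]$, and (12) gives $K(\tau)\ge S(\tau)/(2\tau)$. Using (11) and (14) at $t=\tau$, we get
$$
\tau PS+ff'+\frac{f^2}{2\tau}=E=(1+z)K>(1+4\tau^2P)\frac S{2\tau}.
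$$
Consequently, at $t=\tau$,
$$
ff'>\tau PS+\frac{f'^2}{2\tau P}\ge\tau Pf^2+\frac{f'^2}{2\tau P}\ge\sqrt2\,|ff'|,
$$
which is impossible. Hence $\lambda<\alpha^2$, and in particular
$$
P(t)\le2\alpha t\qquad(t\ge0). \tag{16}
$$

Now take norms in $L^2(t\,dt)$. The virial identity, obtained by scaling, is $\|f'\|^2=\int xt\,f^2\,t\,dt$. Since $\int xf^2t\,dt=0$, it gives
$$
\|f'\|^2=\|xf\|^2=\lambda/2,\qquad \|tf\|^2=\alpha^2+\lambda/2 .
$$
Also $1=-\int t^2ff'\,dt\le\|tf\|\,\|f'\|$. Therefore
$$
1\le\frac\lambda2\Big(\alpha^2+\frac\lambda2\Big)<\frac34\alpha^4 .
$$

### Step 3. Estimates near the origin

Set
$$
T=15^{-1/4},\qquad t_1=\min\{T,(2\alpha)^{-1/3}\}.
$$
By Step 2, $T<\alpha/2$. So on $(0,t_1]$ we have $t\le\alpha/2$ and $\alpha t^3\le1/2$.

Let $m(t)=\max_{[0,t]}f$. As long as $f$ stays positive, (16) gives
$$
-tf'(t)=\int_0^tsPf\,ds\le\tfrac23\alpha t^3m(t).
$$
Integrating from a point where the maximum is attained, we obtain, for $t\le t_1$,
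$$
f(t)\ge\big(1-\tfrac29\alpha t^3\big)m(t)\ge\tfrac89m(t).
$$
By continuity, $f$ stays positive and these bounds hold on all of $[0,t_1]$. Hence, for $0<s\le t\le t_1$,
$$
-f(s)f'(s)\le\tfrac23\alpha s^2m(t)^2\le\frac{27}{64}\,\frac{s^2}{t^3}\,f(t)^2. \tag{17}
$$
Inserting (17) in the first formula of (12) gives $K\le\frac{91}{64}\cdot\frac{f^2}{2t}$. Thus
$$
\eta\ge\frac{64}{91}>\frac7{10}\qquad\text{on }(0,t_1]. \tag{18}
$$

Next let $M=\alpha t^2-\frac23t^3$, so that $W'=M'f^2$. For $t\le\alpha/2$ we have $tM'\ge\frac32M$, and hence $M(s)\le(s/t)^{3/2}M(t)$ for $s\le t$. By (17), on $(0,t_1]$,
$$
W=Mf^2-2\int_0^tMff'\,ds\le\Big(1+\frac{27}{32}\cdot\frac29\Big)Mf^2=\frac{19}{16}Mf^2 .
$$

For all $t>0$, define
$$
p=\frac{tz'}z=\eta+\frac{tW'}W,\qquad\mu=\frac{t^3f^2}W\ge0 .
$$
Since $tM'=2M-\frac23t^3$, we conclude that on $(0,t_1]$
$$
p=\eta+\frac{2Mf^2}W-\frac23\mu\ \ge\ \frac7{10}+\frac{32}{19}-\frac23\mu\ >\ \frac{19}8-\frac23\mu. \tag{19}
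$$

### Step 4. Two lower bounds for $Q$

**First bound.** We claim that
$$
Q\ge\Big(\frac{3Kh^2}{2t}\Big)'\qquad\text{wherever }t\le t_1\text{ or }h\ge\tfrac13, \tag{20}
$$
with strict inequality near $t=0$.

Using $th'=ph(1-h)$ and $K=W(1-h)/h$, we compute
$$
Q-\Big(\frac{3Kh^2}{2t}\Big)'=\frac{Kh^2(1-h)}{t^2}
\left[\Big(p-\frac32\Big)^2-\frac94+\frac3{2(1-h)}+\frac\mu h\right].
$$
If $h\ge1/3$, the bracket is nonnegative.

If $h<1/3$ and $t\le t_1$, apply the inequality $y^2\ge\frac74y-\frac{49}{64}$ to $y=p-\frac32$. By (19), this gives $(p-\frac32)^2\ge\frac{49}{64}-\frac76\mu$. The bracket is then at least
$$
\frac{49}{64}-\frac76\mu-\frac34+3\mu>0 .
$$
This proves (20).

**Second bound.** Put $g=2(1-\sqrt{1-h})$. We claim that
$$
Q\ge\Big(\frac{Kg^2}t\Big)'\qquad\text{for }t\ge T. \tag{21}
$$
Since $g'^2=h'^2/(1-h)$ and $f^2=-2t^2K'$,
$$
Q-\Big(\frac{Kg^2}t\Big)'=K\Big(g'-\frac gt\Big)^2+\frac{-K'}t\Big[g^2+2t^4(1-h)^2-\frac32h^2\Big].
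$$
Write $1-h=(1+q)^{-2}$ with $q>0$. Then
$$
\frac{\frac32h^2-g^2}{(1-h)^2}=q^2\Big(2-2q-\frac52q^2\Big).
$$
The derivative of this polynomial is $2q(2-5q)(1+q)$. So its maximum on $q>0$ is $16/125$, attained at $q=2/5$. Since $16/125<2/15=2T^4$, (21) follows.

### Step 5. Conclusion

**Case 1: $h(t_1)\ge1/3$.** Since $h$ is nondecreasing, (20) holds on all of $(0,\infty)$. The function $Kh^2/t$ vanishes at both ends. Hence $\int_0^\infty Q\,dt>0$.

**Case 2: $h(t_1)<1/3$,** that is, $z(t_1)<1/2$. We first show that $t_1=T$.

Otherwise $2\alpha t_1^3=1$ and $t_1=2\alpha t_1^4<2\alpha/15$. Then (13) and (18) give
$$
tz'\ge\frac7{10}\Big(z+\frac{52}{15}\alpha t^3\Big)\qquad\text{on }(0,t_1].
$$
Integrating the resulting inequality for $(t^{-7/10}z)'$ yields
$$
z(t_1)\ge\frac7{23}\cdot\frac{52}{15}\,\alpha t_1^3=\frac{182}{345}>\frac12,
$$
a contradiction.

So $t_1=T$. Integrate (20) over $(0,T)$ and (21) over $(T,\infty)$ to obtain
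$$
\int_0^\infty Q\,dt>\frac{K(T)}T\Big(\frac32h(T)^2-g(T)^2\Big).
$$
Now $g=2h/(1+\sqrt{1-h})\le h/\sqrt{1-h}$, and $h(T)<1/3$. Hence $g(T)^2\le\frac32h(T)^2$, and the right side is nonnegative.

In both cases, (15) gives $\ddot\lambda>0$. This proves Theorem 3. ∎
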